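\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\comp}[1]{\overline{#1}}
\newcommand{\Sym}{\mathbin{\triangle}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\title[Robust deletion-induced saturation]{Robust deletion-induced saturation\break for every non-complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An induced-$H$-free graph is a deletion host for $H$ if it has an edge and the removal of any one edge produces an induced copy of $H$. Liu showed, with computer assistance, that every non-complete graph has a finite deletion host. We prove that the host can be chosen to tolerate linearly many simultaneous changes at every vertex. For each non-complete $H$ on $h$ vertices there is $c>0$ such that, for all large $n$, some induced-$H$-free graph with $n$ vertices and at least $cn^2$ edges has the following property: any modification that changes at most $cn$ pairs at each vertex creates at least $cn^{h-2}$ induced copies of $H$ for every edge it deletes. Both orders of magnitude are best possible. The analogous statement that also counts added edges fails for every $H$ without twins. The proof is elementary and uses no computation, so it also gives a computer-free proof of the deletion conjecture of Fan, Hajebi, Hajebi and Spirkl.
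\end{abstract}
\maketitle

\section{Introduction}

A graph is induced-saturated for $H$ if it has no induced copy of $H$ but gains one whenever a single pair of vertices changes its adjacency. The subject began with Martin and Smith~\cite{MS}, who showed that no finite graph has this property for $P_4$. Finite examples are known for odd cycles of length at least five~\cite{BE}, for various trees~\cite{AC}, for paths on at least six vertices~\cite{Dvorak}, and for even cycles~\cite{Choi}. Infinite graphs can do much more. Bonamy, Groenland, Johnston, Morrison and Scott~\cite{BGJMS} proved that, if $H$ is neither complete nor edgeless, some countable graph with no induced $H$ gains one under every nonempty locally finite set of changes.

Fan, Hajebi, Hajebi and Spirkl~\cite{FHHS} isolated the deletion half of the finite problem. Throughout, copies are induced and are counted as vertex sets, and \emph{$H$-free} means having no copy of $H$. A \emph{deletion host} for $H$ is a finite $H$-free graph $G$ with at least one edge such that $G-e$ contains a copy of $H$ for every edge $e$. They conjectured that every non-complete graph has a deletion host~\cite[Conjecture~1.7]{FHHS}, and Liu~\cite{Liu} proved this. Liu's proof combines a lifting theorem of Auinger, Bitterlich and Otto~\cite{ABO}, results from~\cite{BGJMS,FHHS}, and exhaustive computer verification.

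Liu's theorem concerns one deleted edge and one resulting copy, which a second change may destroy. We show that a finite host can always be made robust against many changes, as in the infinite theorem. For graphs $G,G'$ on the same vertex set, let $G\Sym G'$ be the graph of pairs on which they differ, and let $\Delta$ denote maximum degree.

\begin{theorem}\label{thm:main}
Let $H$ be a non-complete graph on $h$ vertices. There is $c=c(H)>0$ such that, for every $n\ge1/c$, some $H$-free graph $G$ with $n$ vertices and at least $cn^2$ edges has the following property. Every graph $G'$ on $V(G)$ with $\Delta(G\Sym G')\le cn$ contains at least
\begin{equation}\label{eq:count}
 c\,|E(G)\setminus E(G')|\,n^{h-2}
\end{equation}
copies of $H$.
\end{theorem}

The graph $G'$ may add edges as well as delete them. Taking $G'=G-e$ recovers Liu's theorem, and complementation gives the corresponding result for edge addition.

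Theorem~\ref{thm:main} is sharp in several respects. It fails for complete $H$. A single deletion creates at most $\binom{n-2}{h-2}$ copies, so the order of~\eqref{eq:count} is optimal, as is the linear bound on $\Delta$. The local hypothesis cannot be replaced by allowing $n$ changes in total: if $H$ has no isolated vertex, deleting all edges at one vertex preserves $H$-freeness. Finally, if $H$ has no twins, added edges cannot be counted in~\eqref{eq:count} along with the deleted ones (Proposition~\ref{prop:two-sided}).

The proof uses neither Liu's theorem nor a computer. It responds to the requests in~\cite{Liu} for a graph-theoretic replacement of the computer classification and for a quantitative bound, although our bound is large: $1/c(H)\le\exp_5(h^{O(1)})$, where $\exp_k$ is the $k$-fold exponential.

Our graphs $G$ are blow-ups of a fixed graph. The choice between blowing up into cliques and into stable sets, according to the twins of $H$, comes from~\cite{BGJMS}. If $H$ has no pair of nonadjacent twins, any deletion host can be blown up. The main difficulty lies with the other targets, since a blow-up of a host may then contain $H$. For these we need a host in which every edge plays the role of one prescribed twin pair. The maximal completion used in~\cite{Liu} gives no control over this role. We replace it by a finite amalgamation along stable sets which supplies a prescribed witness for every nonadjacent pair. This construction uses digraphs of large girth in which every pair is dominated, whose existence is due to Anbalagan, Huang, Lovett, Norin, Vetta and Wu~\cite{AHLNVW}. We also use Liu's two amalgamation criteria. We derive them directly by Otto's method of group actions on chains of cosets~\cite{Otto}.

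Section~\ref{sec:prelim} contains notation and the reduction to a fixed graph. Sections~\ref{sec:groups} and~\ref{sec:two-point} treat amalgamation along pairs, and Section~\ref{sec:stable} treats amalgamation along stable sets. Section~\ref{sec:hosts} constructs a deletion host for every non-complete graph, and Section~\ref{sec:twins} deals with twins. Section~\ref{sec:conclusion} completes the proof and discusses the two-sided problem.

\section{Notation and preliminary reductions}\label{sec:prelim}

Graphs are finite and simple, and $\comp G$ is the complement of $G$. We often identify a vertex set with the subgraph it induces. For a vertex set $D$, let $N(D)$ be the set of vertices outside $D$ with a neighbor in $D$. Distinct vertices are \emph{false twins} if they have the same open neighborhood, and \emph{true twins} if they have the same closed neighborhood. Each relation partitions the vertices into classes, and no vertex has twins of both kinds. An \emph{addition host} for $F$ is the complement of a deletion host for $\comp F$.

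We use one standard fact about chordal graphs~\cite{Gavril}: their maximal cliques can be arranged in a tree so that those containing any given vertex form a subtree. Hence a non-complete chordal graph has two distinct maximal cliques whose intersection separates it.

\subsection{Cutsets}

A \emph{cutset} is a possibly empty vertex set whose removal leaves at least two components. A set is \emph{small} if it has at most two elements. A nonempty graph is \emph{firm} if no small clique is a cutset, \emph{tight} if no small stable set is a cutset, and \emph{strongly tight} if no stable set is a cutset.

\begin{lemma}\label{lem:cuts}
\leavevmode
\begin{enumerate}
\item A join of three nonempty graphs is strongly tight. A join of two nonempty graphs is tight if neither is a small stable set, and firm if neither is a small clique.
\item Adding to a tight graph a vertex whose neighborhood is not a small stable set gives a tight graph.
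\item In a tight graph on at least three vertices, no neighborhood is a small stable set.
\end{enumerate}
Statements {\rm(2)} and {\rm(3)} also hold for strongly tight graphs, with ``small'' omitted.
\end{lemma}
\begin{proof}
A join stays connected while two of its parts retain a vertex, which gives (1). In (2), after a set of the relevant kind is removed, the old graph is connected and the new vertex, if present, has a neighbor in it. In (3), either the neighborhood in question is a cutset, or the graph is a star and its center is a cutset.
\end{proof}

\begin{lemma}\label{lem:atoms}
Let $C$ be a maximal firm vertex set of $H$.
\begin{enumerate}
\item For each component $D$ of $H-C$, the set $N(D)$ is a small clique.
\item If $e$ is a nonedge inside $C$, then every copy of $H[C]$ in $H+e$ lies in $D\cup N(D)$ for some such $D$. In particular, it is a copy in $H$.
\end{enumerate}
\end{lemma}
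\begin{proof}
If (1) fails, take a minimal connected set $D'$ outside $C$ whose neighborhood in $C$ is not a small clique. By maximality, $C\cup D'$ has a small clique cutset $Z$. The set $C\setminus Z$ is nonempty and connected, so some component $E$ of $(C\cup D')\setminus Z$ lies in $D'$. The choice of $D'$ gives $E\ne D'$, so $Z$ meets $D'$. Since $Z$ is a clique, $D'\setminus E$ is connected and has the same neighborhood in $C$ as $D'$. This contradicts minimality.

In (2), the copy does not have vertex set $C$, by counting edges, so it meets some $D$. It is firm, and therefore (1) confines it to $D\cup N(D)$. This set does not contain both ends of $e$.
\end{proof}

\subsection{Blow-ups}

Let $x,y$ be false twins of $H$. A \emph{twin template} for $(H,x,y)$ is a nonempty $H$-free graph $T$ with the following property. Whenever $u,v\in V(T)$ are equal or adjacent, there is an induced embedding
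\[
 \phi:H-\{x,y\}\longrightarrow T-\{u,v\}
\]
such that each of $u,v$ has neighborhood exactly $\phi(N(x))$ in the image.

\begin{lemma}[Blow-up]\label{lem:blowup}
Let $H$ be non-complete with $h$ vertices, and let $T$ have $t$ vertices. Suppose that one of the following holds.
\begin{enumerate}
\item $H$ has no false twins, and $T$ is a deletion host for $H$.
\item $H$ has false twins $x,y$, and $T$ is a twin template for $(H',x,y)$, where $H'$ is obtained from $H$ by keeping one vertex of each true-twin class.
\end{enumerate}
Then the conclusion of Theorem~\ref{thm:main} holds with $c=(8ht)^{-h}$.
\end{lemma}
\begin{proof}
Form an $n$-vertex graph $G$ by replacing each vertex of $T$ by a class of at least $n/(2t)$ vertices, with complete joins along the edges of $T$. The classes are stable sets in case (1) and cliques in case (2). Then $G$ has at least $n^2/(16t^2)\ge cn^2$ edges.

In case (1), a copy of $H$ in $G$ would meet each class at most once and so give a copy in $T$. In case (2) the same applies to $H'$, which has no true twins. Thus $G$ is $H$-free.

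For every edge $uv$ of $G$, there are a nonedge $xy$ of $H$ and classes $V_w$, for $w\in V(H)\setminus\{x,y\}$, that avoid $u,v$ and have this property: any distinct vertices $z_w\in V_w$ form with $u,v$ a copy of $H+xy$ in which $uv$ represents $xy$. In case (1), use a copy of $H$ created by deleting the corresponding edge of $T$. In case (2), use $\phi$ and assign true twins of $H$ to the same class; here $x,y$ themselves have no true twins.

Now suppose $uv\notin E(G')$. Choose the vertices $z_w$ in turn, avoiding $u$, $v$, the earlier choices, and all their neighbors in $G\Sym G'$. Each step has at least $n/(2t)-h(cn+1)\ge n/(4t)$ options. We obtain at least $(n/4t)^{h-2}/(h-2)!\ge cn^{h-2}$ copies of $H$ in $G'$. In each of them $uv$ is the only changed pair, so different deleted edges give different copies.
\end{proof}

\section{Finite quotients without short coset cycles}\label{sec:groups}

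Let $a\ge3$ and $q\ge2$. For each unordered pair $p=ij$ from $[a]$, let $\Phi_p=\langle s_p\rangle$ be cyclic of order $q$. Let $\Phi$ be the free product of these groups, and put $\Phi_i=\langle s_p:i\in p\rangle$. Their images in a quotient $\Gamma$ are written $\Gamma_p$ and $\Gamma_i$. All actions are on the right. The next lemma is a two-level instance of the construction in~\cite{Otto}.

\begin{lemma}\label{lem:group}
Let $g\ge3$. Every action of $\Phi$ on a finite set $\Omega$ factors through a finite quotient $\Gamma$ with the following properties.
\begin{enumerate}
\item A product of powers of distinct generators is trivial in $\Gamma$ only if all exponents are divisible by $q$.
\item $\Gamma_i\cap\Gamma_j=\Gamma_{ij}$ for $i\ne j$.
\item Let $3\le\ell\le g$, and let $i_1,\dots,i_\ell\in[a]$ have consecutive terms distinct. If $\gamma_t\in\Gamma_{i_t}$ and $\gamma_1\cdots\gamma_\ell=1$, then $\gamma_t\in\Gamma_{i_{t-1}i_t}\Gamma_{i_ti_{t+1}}$ for some $1<t<\ell$.
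\end{enumerate}
\end{lemma}
\begin{proof}
Put $k=\max(|\Omega|,qg)$. Let $R_i$ be the quotient of $\Phi_i$ by the common kernel of all its actions on at most $k$ points. This is a finite group. Write $R_{i,j}$ for the image of $\Phi_{ij}$ in $R_i$. Call an action of $\Phi$ \emph{admissible} if each $\Phi_i$ acts through $R_i$. Let $\Gamma$ be the quotient of $\Phi$ by the common kernel of all admissible actions on at most $k'=\max(k,g\max_i|R_i|)$ points. It is finite and acts on $\Omega$.

Let one generator act as a $q$-cycle and the others act trivially. These actions prove (1). They also show that $|R_{i,j}|=q$ and that $R_{i,j}\cap R_{i,l}=1$ for $j\ne l$.

We construct further admissible actions. Take $1\le\ell\le g$, indices $i_1,\dots,i_\ell$ with consecutive terms distinct, and elements $r_t\in R_{i_t}$ satisfying
\begin{equation}\label{eq:chain}
 r_t\notin R_{i_t,i_{t-1}}R_{i_t,i_{t+1}}\qquad(1<t<\ell).
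\end{equation}
Take disjoint copies $Y_t$ of $R_{i_t}$. For $t<\ell$ and $s\in\Phi_{i_ti_{t+1}}$, identify $r_ts\in Y_t$ with $s\in Y_{t+1}$. Call the identified cosets \emph{seams}, and call the resulting set $Y$. By~\eqref{eq:chain}, the two seams of a copy are disjoint, so only consecutive copies meet. Let $s_p$ act by right multiplication on each $Y_t$ with $i_t\in p$ and fix every other point. These rules agree on the seams and define an action of $\Phi$.

Consider a $\Phi_j$-orbit $O$. If it meets some $Y_t$ with $i_t=j$, it equals that copy of $R_j$. Otherwise it is a connected union of \emph{lines}, by which we mean left cosets of $R_{i_t,j}$ in the copies $Y_t$. Lines in the same copy are disjoint, and a line in $O$ meets each seam at most once. A line of $Y_t$ therefore meets at most one line of $Y_{t-1}$ and at most one of $Y_{t+1}$. Hence $O$ contains at most one line from each copy, and $|O|\le q\ell\le k$. In both cases $\Phi_j$ acts on $O$ through $R_j$. The action is admissible, so $\Gamma$ acts on $Y$.

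For $\ell=1$ and $i_1=i$, this action identifies $\Gamma_i$ with $R_i$. The $\Gamma_j$-orbit of $1$ is $R_{i,j}$, which gives (2). If (3) failed, we could take $r_t=\gamma_t$. The product $\gamma_1\cdots\gamma_\ell$ would then move $1\in Y_1$ into $Y_\ell$, which is disjoint from $Y_1$, a contradiction.
\end{proof}

\section{Two-point amalgamation}\label{sec:two-point}

\subsection{A finite amalgam}

\begin{proposition}\label{prop:amalgam}
Let $A$ be a graph on $a\ge3$ vertices, let $\Sigma$ be its set of edges or its set of nonedges, and let $e\in\Sigma$ and $g\ge3$. There is a finite graph $T$ which is the union of a nonempty family of copies of $A$, called bags, with the following properties. Let $S$ be the set of pairs that represent a member of $\Sigma$ in some bag.
\begin{enumerate}
\item Every pair in $S$ represents $e$ in some bag.
\item If a set $X$ of at most $g$ vertices lies in no bag, then $T[X]$ has a cutset that has at most one vertex or belongs to $S$.
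\end{enumerate}
\end{proposition}
\begin{proof}
Let $\cP$ be the set of bijections $V(A)\to[a]$. For each pair $p$ from $[a]$, put $\cP_p=\{\pi\in\cP:\pi^{-1}(p)\in\Sigma\}$. These sets have a common size $q\ge2$. Obtain $\Omega$ from $\cP$ by adding $q-1$ dummy points for every $(p,\pi)$ with $\pi\notin\cP_p$. Let $s_p$ act as one $q$-cycle on $\cP_p$, and as one $q$-cycle on each $\pi\notin\cP_p$ together with the dummies of $(p,\pi)$. It fixes all other dummies. Apply Lemma~\ref{lem:group}.

Fix $\pi_0\in\cP$. The \emph{label} of $\gamma\in\Gamma$ is $\pi_0\gamma\in\Omega$, and $\gamma$ is \emph{live} if its label lies in $\cP$. Put
\[
 B_\gamma=\{(i,\gamma\Gamma_i):i\in[a]\},
\]
and call $i$ the color of $(i,\gamma\Gamma_i)$. For each live $\gamma$, use its label to place a copy of $A$ on $B_\gamma$. These are the bags, and $T$ is their union.

By Lemma~\ref{lem:group}(1) and (2), bags with indices $\gamma\ne\gamma'$ share at most two vertices. If they share vertices of colors $i,j$, then $\gamma'\in\gamma\Gamma_{ij}$. As neither label is a dummy, both lie in $\cP_{ij}$. The shared pair thus represents a member of $\Sigma$ in both bags, so all bags are induced. Moreover, a coset $\gamma\Gamma_{ij}$ with one label in $\cP_{ij}$ realizes every label in $\cP_{ij}$, including one that sends $e$ to $ij$. This proves (1).

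Let $Z$ be obtained from $T$ by making each bag a clique. We claim that every cycle $v_1\dots v_\ell$ of $Z$ with $\ell\le g$ has three consecutive vertices in one bag. Let $v_t$ have color $i_t$, and choose live $\omega_t$ with $v_t,v_{t+1}\in B_{\omega_t}$, taking indices modulo $\ell$. Applying Lemma~\ref{lem:group}(3) to $\gamma_t=\omega_{t-1}^{-1}\omega_t$, we find $t$ and
\[
 \omega\in\omega_{t-1}\Gamma_{i_{t-1}i_t}\cap\omega_t\Gamma_{i_ti_{t+1}}.
\]
Then $B_\omega$ contains $v_{t-1},v_t,v_{t+1}$, which therefore have distinct colors. The label of $\omega$ can be reached from $\cP$ by powers of two different generators. Each dummy is moved by only one generator, so $\omega$ is live. This proves the claim.

In particular, every triangle of $Z$ lies in a bag. If $u,v,w,z$ form a clique, let $\gamma,\gamma',\gamma''$ index the bags containing $uvw$, $uwz$, $uzv$. The elements $\gamma^{-1}\gamma'$, $\gamma'^{-1}\gamma''$, $\gamma''^{-1}\gamma$ are powers of three distinct generators and have product $1$. Hence the three bags coincide, and it follows that every clique of $Z$ lies in a bag.

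For $X$ as in (2), the graph $Z[X]$ is now chordal and non-complete. It is separated by the intersection of two distinct maximal cliques, and so is $T[X]$. These cliques lie in different bags, which proves (2).
\end{proof}

For $a=g=h$, the number $k$ in Lemma~\ref{lem:group} is at most $\exp(h^{O(1)})$. Since $|R_i|\le(k!)^{(k!)^h}$ and $|\Gamma|\le(k'!)^{(k'!)^{h^2}}$, we obtain
\begin{equation}\label{eq:size}
 |V(T)|\le\exp_5(h^{O(1)}).
\end{equation}

\subsection{Two criteria}

Apart from the assertion about twin templates, the next two results are due to Liu~\cite[Lemma~4.3, Theorems~4.4 and~4.5]{Liu}.

\begin{lemma}[Completion]\label{lem:completion}
Let $T$ be $F$-free, and let $S$ be a nonempty set of nonedges of $T$. Suppose that, for each $f\in S$, the graph $T+f$ has a copy of $F$ all of whose nonedges lie in $S$. Then $F$ has an addition host on $V(T)$.
\end{lemma}
\begin{proof}
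Take an edge-maximal $F$-free graph on $V(T)$ that contains $T$ and has no edge in $S$. Adding a pair of $S$ produces the given copy. Adding any other nonedge produces a copy by maximality.
\end{proof}

\begin{theorem}\label{thm:criteria}
Let $H$ have $h\ge3$ vertices, and let $e=xy$ be a nonedge of $H$.
\begin{enumerate}
\item If $H+e$ is $C$-free for some firm induced subgraph $C$ of $H$, then $H$ has a deletion host. If also $x,y$ are false twins, then $(H,x,y)$ has a twin template.
\item If $\comp H-e$ is $C$-free for some tight induced subgraph $C$ of $\comp H$, then $H$ has a deletion host.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), apply Proposition~\ref{prop:amalgam} to $A=H+e$ and its edge set, with $g=h$. A copy of $C$ in $T$ would lie in a bag, so $T$ is $C$-free. Every edge represents $e$ in some bag, so $T$ is a deletion host.

Now remove the isolated vertices of $T$ and take $h$ disjoint copies of the result. This graph is $C$-free because $C$ is connected. Each edge still represents $e$ in a copy of $H+e$, since removed vertices can be replaced by vertices from distinct further copies. Every vertex lies on an edge, so this is a twin template when $x,y$ are false twins.

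For (2), apply Proposition~\ref{prop:amalgam} to $A=\comp H-e$ and its set of nonedges. Again $T$ is $C$-free, and Lemma~\ref{lem:completion} gives an addition host for $\comp H$.
\end{proof}

\section{Amalgamation along stable sets}\label{sec:stable}

We now construct graphs in which every nonadjacent pair has a prescribed witness. One witness will serve a whole stable set. Each witness creates new nonadjacent pairs, and the problem is to serve these as well within a finite graph.

\subsection{Layers and names}

The first lemma is a case of the main digraph theorem of~\cite{AHLNVW}. We include a direct proof.

\begin{lemma}\label{lem:digraph}
For every $g\ge2$ there is a finite digraph $L$ with no directed cycle of length at most $g$ in which any two vertices, equal or not, have a common in-neighbor.
\end{lemma}
\begin{proof}
The vertices are the sequences $S=(S_0,\dots,S_g)$ of subsets of $[2^{g+1}]$ such that $|S_i|\le2^i$ and $S_0$ is a singleton disjoint from $S_1\cup\dots\cup S_g$. Put $S\to S'$ if $S'_i\subseteq S_{i+1}$ for all $i<g$. A closed walk of length $1\le j\le g$ through $S$ would give $S_0\subseteq S_j$. Given $S',S''$, set $S_{i+1}=S'_i\cup S''_i$ for $i<g$. These sets cover fewer than $2^{g+1}$ points, so $S_0$ can be chosen.
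\end{proof}

The second lemma supplies an index set whose elements name subsets of that same set. As in the color reduction of Cole and Vishkin~\cite{CV}, the saving comes from distinguishing two strings by a single position.

\begin{lemma}[Names]\label{lem:names}
For every nonempty finite set $\cD$ there are a finite set $\cN$ and subsets $[\nu]$ of $I=\cN^{\cD}$, one for each $\nu\in\cN$, with the following properties. Call these subsets named.
\begin{enumerate}
\item The sets $\varnothing$ and $I$ are named, and any two distinct elements of $I$ lie in disjoint named sets.
\item If $P\in\cD$, $r,r'\in I$ and $r'\notin[r(P)]$, then there are named sets $U\ni r$ and $U'\ni r'$ such that $s'\notin[s(P)]$ for all $s\in U$ and $s'\in U'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $d=|\cD|$, and take the least $b\ge1$ with $2^b\ge4d(d+1)b+2$. Let $\cN=(\cD\cup\{*\})\times\{0,1\}^b$. For $P\in\cD$, $Q\in\cD\cup\{*\}$, $i\in[b]$ and $\varepsilon\in\{0,1\}$, put
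\[
 B(P,Q,i,\varepsilon)=\{r\in I:r(P)=(Q,\mu)\text{ for some }\mu\text{ with }\mu_i=\varepsilon\}.
\]
Call these sets, their complements, $\varnothing$ and $I$ \emph{basic}. There are at most $2^b$ basic sets, so we may let the sets $[(*,\mu)]$ list them, with repetitions. For $Q\in\cD$, define
\[
 [(Q,\mu)]=\{r\in I:r(Q)=(*,\mu)\}=\bigcap_{i\in[b]}B(Q,*,i,\mu_i).
\]
Distinct elements of $I$ are separated by a basic set and its complement, which gives (1).

For (2), suppose first that $r(P)=(*,\mu)$. Take $U=[(P,\mu)]$ and $U'=I\setminus[(*,\mu)]$. Otherwise $r(P)=(Q,\mu)$ with $Q\in\cD$, and $r'\notin B(Q,*,i,\mu_i)$ for some $i$. Take $U=B(P,Q,i,\mu_i)$ and $U'=I\setminus B(Q,*,i,\mu_i)$. Every $s\in U$ satisfies $[s(P)]\subseteq B(Q,*,i,\mu_i)$, as required.
\end{proof}

\subsection{The construction}

\begin{proposition}\label{prop:stable}
Let $A$ be a graph on at least two vertices, let $x\in V(A)$, and let $g\ge2$. Put $W=A-x$, and let $A^*$ be obtained from $A$ by replacing $x$ with $g$ false twins. There is a nonempty finite graph $J$ with the following properties.
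\begin{enumerate}
\item If $u,v\in V(J)$ are equal or nonadjacent, then $J-\{u,v\}$ has a copy of $W$ in which each of $u,v$ is adjacent exactly to the vertices representing $N_A(x)$.
\item Every strongly tight induced subgraph of $J$ on at most $g$ vertices has a copy in $A^*$.
\item Every edge of $J$ lies in a copy of $W$ or of $A$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $L$ from Lemma~\ref{lem:digraph} and call its vertices \emph{layers}. Apply Lemma~\ref{lem:names} to $\cD=V(L)\times V(W)$. We first define a graph $J_0$ on $\cD\times I$. For each layer $l$ and each $r\in I$, place a copy of $W$ on the \emph{row} $\{((l,w),r):w\in V(W)\}$. The \emph{base} of this row is
\[
 X(l,r)=\{(P',r'):P'=(l',w')\in\cD,\ l\to l',\ r'\in[r(P')]\}.
\]
Join each vertex of the row with $w\in N_A(x)$ to the whole base. There are no other edges. Let $J$ be the subgraph induced by those rows whose bases are stable in $J_0$. Property (3) is immediate, since $L$ has no loops or directed $2$-cycles.

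For (1), let $u=(P,r)$ and $v=(P',r')$ be equal or nonadjacent vertices of $J_0$, with $P=(l,w)$ and $P'=(l',w')$. We find named sets $U\ni r$ and $U'\ni r'$ such that
\[
 X=(\{P\}\times U)\cup(\{P'\}\times U')
\]
is stable in $J_0$. Each of $\{P\}\times I$ and $\{P'\}\times I$ is stable. If no edge joins them, in particular if $P=P'$, take $U=U'=I$. If $l=l'$ and $ww'\in E(W)$, then $(P,s)$ and $(P',s')$ are adjacent exactly when $s=s'$, and we use Lemma~\ref{lem:names}(1). In the remaining case we may assume that $l\to l'$ and $w\in N_A(x)$. Then they are adjacent exactly when $s'\in[s(P')]$, and we use Lemma~\ref{lem:names}(2).

Let $k$ be a common in-neighbor of $l,l'$. Choose $s\in I$ with $[s(P)]=U$, $[s(P')]=U'$, and $[s(Q)]=\varnothing$ for every other $Q$. The row indexed by $(k,s)$ has base $X$, so it belongs to $J$. It is the required copy of $W$. This also shows that $J$ is nonempty.

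For (2), let $C$ be such a subgraph. The layers meeting $C$ span an acyclic digraph, so one of them has no in-neighbor among them. Take a row $R$ of that layer which meets $C$, and let $X$ be its base. All neighbors in $C$ of vertices of $R$ lie in $R\cup X$. The stable set $C\cap X$ is not a cutset of $C$, so $C\subseteq R\cup X$. Hence $C$ has a copy in $A^*$.
\end{proof}

\begin{corollary}[Twin criterion]\label{cor:twin}
Let $H$ have $h\ge3$ vertices and false twins $x,y$. Put $F=\comp H$, and obtain $F^*$ from $F-y$ by replacing $x$ with $h$ false twins. If $F^*$ is $C$-free for some strongly tight induced subgraph $C$ of $F$, then $(H,x,y)$ has a twin template.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:stable} with $A=F-y$ and $g=h$. The graph $J$ is $C$-free by (2), so $\comp J$ is $H$-free. By (1), it is a twin template.
\end{proof}

Here $|V(L)|\le\exp_2(O(h))$, so the template has at most $\exp_3(O(h))$ vertices.

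\section{Deletion hosts without computation}\label{sec:hosts}

\subsection{Chordal targets}

\begin{proposition}\label{prop:chordal}
Every non-complete chordal graph $H$ has a deletion host.
\end{proposition}
\begin{proof}
Put $F=\comp H$ and $h=|V(H)|$. The graph $F$ has an edge and is $2K_2$-free and $C_5$-free.

Suppose that $F$ has a triangle, and let $C$ be induced by all vertices that lie in triangles. After a stable set is removed from $C$, every component contains an edge, so there is only one component. Thus $C$ is tight. Deleting an edge of a triangle leaves $F$ with fewer triangles than $C$ has, and Theorem~\ref{thm:criteria}(2) applies.

Otherwise $F$ has no induced odd cycle, so it is bipartite. The neighborhoods on each side are nested. List the non-isolated vertices of the two sides as $u_1,u_2,\dots$ and $v_1,v_2,\dots$, in order of decreasing neighborhood. Let $m$ be the largest index for which $u_mv_m$ is an edge.

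\emph{Case $m\ge3$.} Every vertex of degree at least three is adjacent to all of $u_1,u_2,u_3$ or to all of $v_1,v_2,v_3$. These vertices therefore induce a $3$-connected graph $C$. For an edge $e$ of $C$, a copy of $C$ in $F-e$ would have vertex set $V(C)$, which spans too few edges. Theorem~\ref{thm:criteria}(2) applies.

\emph{Case $m=1$.} Now $F$ consists of the edge $u_1v_1$, leaves attached to its ends, and isolated vertices. Let $d+1$ be its maximum degree. We use Hamming graphs, as in~\cite{AC}. Let $J$ consist of $h$ disjoint copies of the graph on $[4]^d$ in which words are adjacent when they differ in exactly one coordinate. Each neighborhood is a union of $d$ cliques, so $J$ is $K_{1,d+1}$-free and hence $F$-free.

Let $u,v$ be distinct and nonadjacent. For each coordinate $i$, choose two different symbols outside $\{u(i),v(i)\}$. Substitute the first into $u$ and the second into $v$, obtaining neighbors $u^i$ and $v^i$. Together with $u,v$, these vertices induce two disjoint stars with $d$ leaves each. Isolated vertices are available in the other components. Thus $J+uv$ contains $F$, and $J$ is an addition host for $F$.

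\emph{Case $m=2$.} Put $s=\max(\deg u_2,\deg v_2)-1\ge1$, so that $F$ contains $K_{2,s+1}$. We use an alternating version of F\"uredi's graph~\cite{Furedi}. Choose a finite field $\FF_0$ with a multiplicative subgroup $\Lambda$ of order $s$, taking characteristic two if $s$ is odd. Then $-1\in\Lambda$. Let $\FF$ be a finite extension with $|\FF|>h^2|\FF_0|$. Write $[u,v]$ for the determinant of $u,v\in\FF^2$.

The vertices of $T$ are the $\Lambda$-orbits of nonzero vectors, and $u,v$ are adjacent if $[u,v]\in\Lambda$. Two vertices have $s$ common neighbors if they are linearly independent, and none otherwise. Hence $T$ is $F$-free. We verify the hypothesis of Lemma~\ref{lem:completion} for the set $S$ of pairs with $[u,v]\notin\FF_0$.

Let $\delta=[u,v]\notin\FF_0$. For $\xi\in\FF\setminus\{0\}$, put $\eta=(1+\delta)/\xi$, and for $\lambda,\mu\in\Lambda$ define
\[
 p_\lambda=\frac1\delta\Bigl(\frac{1+\lambda\delta}{\eta}\,u+v\Bigr),\qquad
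 r_\mu=\frac1\delta\Bigl(u+\frac{1+\mu\delta}{\xi}\,v\Bigr).
\]
Then $[u,p_\lambda]=[r_\mu,v]=1$, and
\[
 [p_\lambda,r_\mu]=\lambda\mu-\frac{(\lambda-1)(\mu-1)}{1+\delta}.
\]
Thus $p_\lambda r_\mu$ is an edge if $\lambda=1$ or $\mu=1$, and lies in $S$ otherwise. In $F-u_2v_2$, send $u_2$ to $u$ and its neighbors to distinct $p_\lambda$, with $v_1$ sent to $p_1$. Send $v_2$ to $v$ and its neighbors to distinct $r_\mu$, with $u_1$ sent to $r_1$. The remaining determinants between these vectors are
\[
 [p_\lambda,v]=\frac{1+\lambda\delta}{\eta},\quad
 [u,r_\mu]=\frac{1+\mu\delta}{\xi},\quad
 [p_\lambda,p_{\lambda'}]=\frac{\lambda-\lambda'}{\eta},\quad
 [r_\mu,r_{\mu'}]=\frac{\mu'-\mu}{\xi}.
\]
Each is a nonzero constant times $\xi$ or $\xi^{-1}$, and at most $\binom h2$ are relevant. We can therefore choose $\xi$ so that none of them lies in $\FF_0$.

Only leaves and isolated vertices of $F$ remain. We place them one at a time, keeping all chosen vectors pairwise independent. For a leaf at $w$, choose $z$ on the line $[w,z]=1$. For an isolated vertex, choose $z$ in $\FF^2$. For each previously chosen $w'$ that must be nonadjacent to $z$, the condition $[w',z]\notin\FF_0$ excludes a proportion $|\FF_0|/|\FF|$ of the options. So a choice exists. We obtain a copy of $F-u_2v_2$ with all its nonedges in $S$ and with $uv$ representing $u_2v_2$. Lemma~\ref{lem:completion} gives an addition host for $F$.
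\end{proof}

The hosts in the last two cases can be taken to have at most $\exp(h^{O(1)})$ vertices.

\subsection{Non-chordal targets}

\begin{lemma}\label{lem:remainder}
Suppose $K$ is a possibly empty clique of $H$ such that $\comp H-K$ is tight and has at least three vertices. Then $H$ has a deletion host.
\end{lemma}
\begin{proof}
Choose $K$ minimal, put $C=\comp H-K$, and let $e$ be an edge of $C$. By Lemma~\ref{lem:cuts}(2), each vertex of $K$ has a small stable neighborhood in $\comp H$, and hence in $\comp H-e$. By Lemma~\ref{lem:cuts}(3), a copy of $C$ in $\comp H-e$ avoids $K$. Since $C-e$ has too few edges, there is no such copy. Apply Theorem~\ref{thm:criteria}(2).
\end{proof}

\begin{proposition}\label{prop:nonchordal}
Every non-chordal graph $H$ has a deletion host.
\end{proposition}
\begin{proof}
Suppose not. By Lemma~\ref{lem:remainder}, $\comp H$ is not tight. Together with Lemma~\ref{lem:cuts}(1), that lemma also gives:
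\begin{quote}
$(*)$\quad If a clique $K$ is a cutset of $H$, then $H-K$ has exactly two components, and one of them is a small clique.
\end{quote}

An induced cycle of length at least four is firm, so $H$ has a non-complete maximal firm set. Let $C$ be any such set. By Theorem~\ref{thm:criteria}(1) and Lemma~\ref{lem:atoms}, there is a copy $C^*$ of $C$ in $D\cup K$, where $D$ is a component of $H-C$ and $K=N(D)$ is a small clique. By $(*)$, one of $C,C^*$ lies in the union of $K$ and a small component of $H-K$. The only non-complete firm graph on at most four vertices is $C_4$. Thus every non-complete maximal firm set is a $4$-cycle, and every induced $4$-cycle is a maximal firm set. Furthermore, $H$ has an induced cycle $abb'a'$ in which $a',b'$ have degree two, and another induced $4$-cycle $Q$ avoiding $a',b'$.

Suppose first that one of $a,b$ is outside $Q$, say $a$. By Lemma~\ref{lem:atoms}(1), we can write $Q=q_1q_2q_3q_4$ so that $q_1\ne b$ and the component of $H-Q$ containing $a,a',b'$ has its neighborhood in $\{q_1,q_2\}$. Applying $(*)$ to this edge shows that $q_3,q_4$ have degree two. In $\comp H$, consecutive members of the sequence of triangles
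\[
 ab'q_4,\qquad ab'q_3,\qquad q_1b'q_3,\qquad q_1a'q_3
\]
share an edge. Every further vertex is adjacent in $\comp H$ to both ends of the edge $a'q_4$. By Lemma~\ref{lem:cuts}(2), $\comp H$ is tight, a contradiction.

Hence $a,b\in Q$. The set $B=Q\cup\{a',b'\}$ induces $K_{3,3}$ minus two disjoint edges, so $\comp H[B]$ consists of two triangles joined by two disjoint edges. Suppose there is a vertex $z\notin B$. Its neighbors in $B$ form a clique, by Lemma~\ref{lem:atoms}(1) applied to $Q$. In $\comp H$ it therefore has at least two neighbors in each triangle. Remove a small stable set from $\comp H[B\cup\{z\}]$. If $z$ remains, it connects what is left of the two triangles. If $z$ is removed, one of the two joining edges remains. So this graph is tight, and by Lemma~\ref{lem:cuts}(2) so is $\comp H$, a contradiction.

Thus $V(H)=B$. Replace each vertex of $C_5$ by a stable set of size two. The result is $H$-free, because $H$ has six vertices and no false twins. Four consecutive classes, restricted to sizes $1,2,2,1$, induce $K_{3,3}$ minus an edge. Deleting any edge between the two middle classes gives $H$. So $H$ has a deletion host after all.
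\end{proof}

\section{Targets with false twins}\label{sec:twins}

\begin{proposition}\label{prop:twins}
If $H$ has no true twins and $x,y$ are false twins of $H$, then $(H,x,y)$ has a twin template.
\end{proposition}
\begin{proof}
Put $N=N(x)$ and $M=V(H)\setminus(N\cup\{x,y\})$. Suppose first that $M=\varnothing$. If $N$ is a clique, the complete graph on $V(H)$ is a twin template. Otherwise $H$ is firm, and Theorem~\ref{thm:criteria}(1) applies with $C=H$.

Assume $M\ne\varnothing$, and define $F,F^*$ as in Corollary~\ref{cor:twin}. The set $\{x,y\}\cup M$ is strongly tight in $F$, by Lemma~\ref{lem:cuts}(1). Extend it to a maximal strongly tight set $P$ of $F$. By Lemma~\ref{lem:cuts}(2), every vertex outside $P$ has a stable neighborhood in $F[P]$.

\emph{Case 1: the vertices outside $P$ form a clique of $H$.} They lie in $N$ and have stable neighborhoods in $F^*$. By Lemma~\ref{lem:cuts}(3), a copy of $F[P]$ in $F^*$ avoids them. Let $F[P]$ have $k$ false-twin classes. Two of these are $\{x\}$ and $\{y\}$, since $x,y$ are true twins in $F$. The other classes, together with the set of copies of $x$, partition the available part of $F^*$ into $k-1$ sets of pairwise false twins. That part contains no copy of $F[P]$, so Corollary~\ref{cor:twin} applies.

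\emph{Case 2: there are $z,z'\in N\setminus P$ that are distinct and nonadjacent in $H$.} Until further notice, adjacency refers to $H$. As $M\subseteq P$,
\begin{equation}\label{eq:nonneighbors}
 \text{for each of $z,z'$, its non-neighbors in $M$ form a clique.}
\end{equation}
The set $\{x,y\}\cup N$ is firm by Lemma~\ref{lem:cuts}(1). Extend it to a maximal firm set $C$. If $H+xy$ is $C$-free, Theorem~\ref{thm:criteria}(1) applies. Otherwise Lemma~\ref{lem:atoms} gives a copy $C^*$ of $C$ in $D\cup K$, where $D\subseteq M$ is a component of $H-C$ and $K=N(D)$ is a small clique.

We may assume $z\notin K$. Then $D$ is a clique by~\eqref{eq:nonneighbors}. Thus $C^*$, and hence $C$, has no stable set of size three. It follows that $C=\{x,y\}\cup N$ and $K\subseteq N$. Since $xzyz'$ is an induced $4$-cycle, $D\cup K$ also contains one. Therefore $|K|=2$ and each vertex of $K$ has a non-neighbor in $D$. In particular, both $z$ and $z'$ have a non-neighbor in $D$. A second component of $H-C$ would contain no neighbor of one of $z,z'$, contradicting~\eqref{eq:nonneighbors}. Hence $M=D$.

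Because $H$ has no true twins, the vertices of $M$ have distinct neighborhoods in $K$. Each vertex of $K$ therefore has at most two neighbors and at most two non-neighbors in $M$. One of the two vertices of $C^*$ representing $x,y$ lies in $K$, and so has degree at most three in $C^*$. Thus $|N|\le3$, which forces $N=K\cup\{z\}$. Then $|C^*|=5$ and $|M|\ge3$.

In $F$, the vertices $x,y$ and three vertices of $M$ induce the strongly tight graph $K_{1,1,3}$. In $F^*$, the sets $M$ and $K$ are stable, and each copy of $x$ has neighborhood $M$. Every triangle of $F^*$ thus consists of $z$, a vertex $k\in K$, and one of the at most two $F$-neighbors of $k$ in $M$. No edge lies in three triangles, so $F^*$ is $K_{1,1,3}$-free. Corollary~\ref{cor:twin} applies.
\end{proof}

\section{Proof of the main theorem and further questions}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
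If $H$ has no false twins, take a deletion host from Proposition~\ref{prop:chordal} or~\ref{prop:nonchordal} and apply Lemma~\ref{lem:blowup}(1). Otherwise let $x,y$ be false twins, and obtain $H'$ by keeping one vertex of each true-twin class. Then $H'$ has no true twins, and $x,y$ are false twins of $H'$. Apply Proposition~\ref{prop:twins} and Lemma~\ref{lem:blowup}(2).
\end{proof}

Every host and template used above satisfies~\eqref{eq:size}, so $1/c(H)\le\exp_5(h^{O(1)})$.

Say that $H$ is \emph{two-sidedly robust} if Theorem~\ref{thm:main} remains true for $H$ with $|E(G)\Sym E(G')|$ in place of $|E(G)\setminus E(G')|$. The first part of the next result shows that almost all graphs lack this property.

\begin{proposition}\label{prop:two-sided}
Let $H$ be a non-complete graph.
\begin{enumerate}
\item If $H$ has no twins of either kind, it is not two-sidedly robust.
\item If $H$ is $3$-connected and strongly tight, and has true twins but no false twins, it is two-sidedly robust.
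\end{enumerate}
\end{proposition}
\begin{proof}
For (1), call an $(h-2)$-set a \emph{witness} for a pair $uv$ if, together with $u,v$, it induces $H$ once the adjacency of $uv$ is changed. Suppose that $n$ is large and that every pair of an $H$-free $n$-vertex graph has at least $cn^{h-2}$ witnesses. Put $\eta=c/3$ and choose $k$ with $(1-c)^k\le\eta$. Sampling $k$ independent random $(h-2)$-sets gives a set $R$ of at most $kh$ vertices such that at most $\eta n^2/2$ pairs have no witness inside $R$. Call these pairs bad.

At least $n/2$ vertices lie in at most $2\eta n$ bad pairs. Two of them, $u$ and $u'$, lie outside $R$ and have the same neighborhood in $R$. If a third vertex $w$ is adjacent to exactly one of $u,u'$, then $uw$ is bad, since a witness for $uw$ inside $R$ would induce $H$ together with $u',w$. So there are at most $2\eta n$ such vertices. As $H$ has no twins, every witness for $uu'$ contains one of them. This pair has at most $2\eta n^{h-2}<cn^{h-2}$ witnesses, a contradiction.

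For (2), let $x,y$ be true twins and let $e$ be a nonedge. Apply Proposition~\ref{prop:amalgam} to the disjoint union of $H+e$ and $H-y$, with its edge set and $g=h$. Since $H$ is firm, this gives a deletion host $T$ containing a copy of $H-y$. Form $A$ from $T$ by adding a false twin $x'$ of the vertex representing $x$. Apply Proposition~\ref{prop:stable} to $A$ and $x'$, with $g=h$.

As $H$ has no false twins, $A^*$ is $H$-free. Hence so are $J$ and its blow-ups into stable sets. Every edge of $J$ lies in a copy of $T$, so deleting it creates $H$. Any two equal or nonadjacent vertices of $J$ are attached to a copy of $H-\{x,y\}$ in the way that $x$ is. The counting in Lemma~\ref{lem:blowup} therefore applies to every changed pair of the blow-up.
\end{proof}

We do not know which graphs with twins are two-sidedly robust in general. We have also not determined the best constant in Theorem~\ref{thm:main}. It must depend on $H$. If $H$ has chromatic number $r\ge2$, then $G$ is not $(r-1)$-colorable, as it contains $H$ as a subgraph. Passing to a maximum $(r-1)$-partite subgraph deletes at least one edge, deletes fewer than $n/(r-1)$ edges at each vertex, and leaves no copy of $H$. Hence $c(H)<1/(r-1)$. It would be interesting to determine the largest proportion of changes per vertex that a host for $H$ can tolerate.

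\begin{thebibliography}{99}
\raggedright

\bibitem{AHLNVW}
Y.~Anbalagan, H.~Huang, S.~Lovett, S.~Norin, A.~Vetta and H.~Wu,
\emph{Large supports are required for well-supported Nash equilibria},
arXiv:1504.03602 (2015).

\bibitem{ABO}
K.~Auinger, J.~Bitterlich and M.~Otto,
\emph{Finite approximation of free groups II: the Theorems of Ash, Herwig--Lascar and Ribes--Zalesskii---revisited and strengthened},
preprint, arXiv:2507.11685.

\bibitem{AC}
M.~Axenovich and M.~Csik\'os,
\emph{Induced saturation of graphs},
Discrete Math.\ \textbf{342} (2019), 1195--1212.

\bibitem{BE}
S.~Behrens, C.~Erbes, M.~Santana, D.~Yager and E.~Yeager,
\emph{Graphs with induced-saturation number zero},
Electron. J. Combin.\ \textbf{23} (2016), Paper~P1.54.

\bibitem{BGJMS}
M.~Bonamy, C.~Groenland, T.~Johnston, N.~Morrison and A.~Scott,
\emph{Infinite induced-saturated graphs},
Canad. J. Math.\ (2026), 1--31; arXiv:2506.08810.

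\bibitem{Choi}
I.~Choi,
\emph{Induced-saturated graphs exist for even cycles},
preprint, arXiv:2608.24202 (2026).

\bibitem{CV}
R.~Cole and U.~Vishkin,
\emph{Deterministic coin tossing with applications to optimal parallel list ranking},
Inform. and Control \textbf{70} (1986), 32--53.

\bibitem{Dvorak}
V.~Dvo\v{r}\'ak,
\emph{$P_n$-induced-saturated graphs exist for all $n\ge6$},
Electron. J. Combin.\ \textbf{27} (2020), Paper~P4.43.

\bibitem{FHHS}
X.~Fan, Sahab Hajebi, Sepehr Hajebi and S.~Spirkl,
\emph{Asymmetric induced saturation},
preprint, arXiv:2606.24763 (2026).

\bibitem{Furedi}
Z.~F\"uredi,
\emph{New asymptotics for bipartite Tur\'an numbers},
J. Combin. Theory Ser.~A \textbf{75} (1996), 141--144.

\bibitem{Gavril}
F.~Gavril,
\emph{The intersection graphs of subtrees in trees are exactly the chordal graphs},
J. Combin. Theory Ser.~B \textbf{16} (1974), 47--56.

\bibitem{Liu}
H.~Liu,
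\emph{Finite deletion-induced saturation for every non-complete graph},
preprint, arXiv:2609.21388 (2026).

\bibitem{MS}
R.~R.~Martin and J.~J.~Smith,
\emph{Induced saturation number},
Discrete Math.\ \textbf{312} (2012), 3096--3106.

\bibitem{Otto}
M.~Otto,
\emph{Highly acyclic groups, hypergraph covers, and the guarded fragment},
J. ACM \textbf{59} (2012), Article~5.

\end{thebibliography}
\end{document}
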